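# The Burachik–Svaiter theorem from a single separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burachik and Svaiter proved that, in a reflexive Banach space, a closed convex function represents a maximal monotone operator whenever the function and its conjugate both majorize the duality product. We prove this by separating one pair of convex sets and reading off a cycle of three inclusions. Monotonicity, maximality and the assertion about the conjugate all follow from that cycle. The proof uses no biconjugation, weak compactness, differentiation, iteration or renorming.

## 1. The theorem

Let $X$ be a real reflexive Banach space and let $Z=X\times X^*$. For $z=(x,v)$ and $w=(y,u)$ put

$$
q(z)=\langle x,v\rangle,\qquad [z,w]=\langle x,u\rangle+\langle y,v\rangle,\qquad \|z\|^2=\|x\|^2+\|v\|^2 .
$$

The *monotone polar* [7] of a set $A\subset Z$ is

$$
A^\mu=\{a\in Z:\ q(a-w)\ge 0\ \text{ for all } w\in A\}.
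$$

By definition, $A$ is monotone when $A\subset A^\mu$. In that case $A\cup\{a\}$ is monotone exactly when $a\in A^\mu$. So $A$ is maximal monotone exactly when $A=A^\mu$.

For $h:Z\to[-\infty,+\infty]$ write $\mathcal Jh(x,v)=h^*(v,x)$, that is,

$$
\mathcal Jh(w)=\sup_{z\in Z}\big([z,w]-h(z)\big).
$$

For a maximal monotone $T$, Fitzpatrick's family $\mathcal H(T)$ [3] consists of the convex lower semicontinuous functions that majorize $q$ on $Z$ and equal $q$ on $T$.

**Theorem** (Burachik–Svaiter [1, Theorem 3.1]). *Let $h:Z\to[-\infty,+\infty]$ be convex and lower semicontinuous, with $h\ge q$ and $\mathcal Jh\ge q$. Then $T=\{h=q\}$ is maximal monotone, and $h,\mathcal Jh\in\mathcal H(T)$.*

Throughout, $S$ denotes the second contact set, $\{\mathcal Jh=q\}$.

## 2. Earlier proofs, and what is new

The original proof [1] uses Asplund's renorming theorem, weak compactness, the subdifferential sum rule, Rockafellar's surjectivity criterion, and the invariance of $\mathcal H(T)$ under $\mathcal J$ from [2].

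The simplest earlier proof I know follows the Fenchel duality method of Simons and Zălinescu [13]; see also Penot [8] and Simons [10]. For the full theorem it has four steps.

- **(a)** Midpoint convexity shows that the contact sets are monotone.
- **(b)** Fenchel duality, applied to a translate of $h$ and to $\frac12\|\cdot\|^2$, shows that $S$ is maximal.
- **(c)** A differentiation lemma shows that where a convex majorant of $q$ touches $q$, so does its conjugate. Hence $T\subset S\subset\{\mathcal J\mathcal Jh=q\}$.
- **(d)** The Fenchel–Moreau theorem, which is a second separation argument, gives $\mathcal J\mathcal Jh=h$. Hence $S=T$.

Steps (a)–(c) are presented in [11, §§3–4]. That account avoids (d) by assuming the stronger hypothesis $\mathcal Jh\ge h\ge q$. The passage through (c) and (d) is written out in [5, Theorem 4.2(1)] and [6, Corollary 3.2]. In place of (d), one can reach $T$ by weak compactness, as in [1], or by an iteratively constructed Cauchy sequence, as in the nonreflexive theory [5, 12, 14].

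**What is new is that (a), (c) and (d) can all be dropped, with no other theorem put in their place.** The separation behind (b) already gives

$$
T\subset S^\mu\subset S\subset T,
$$

and this cycle is the whole theorem. The separation yields two facts: a dual solution exists, and the primal infimum is zero. The first gives $S^\mu\subset S$, as usual. The second, *applied at the points of $S$ itself*, gives $S\subset T$ from the definition of lower semicontinuity. The inclusion $T\subset S^\mu$ comes from the definition of the conjugate.

| Task | Original proof | Duality proof | This proof |
|---|---|---|---|
| Monotonicity of $T$ | midpoint convexity | midpoint convexity | follows from the cycle |
| Maximality of $T$ | renorming, weak compactness, sum rule, surjectivity criterion | Fenchel duality and Fenchel–Moreau | one separation |
| $\mathcal Jh=q$ on $T$ | invariance theorem | differentiation lemma | follows from the cycle |

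The separation step itself is known. It is the calculation underlying (b), and both of its conclusions appear in [5, proof of Theorem 3.1] and [14, Proposition 2]. It is proved in full below. Finishing with a minimizing sequence and lower semicontinuity is an idea used by Marques Alves and Svaiter [4, 5], there after a Brøndsted–Rockafellar correction. At a point of $S$ no correction is needed. To my knowledge, the resulting proof by three inclusions has not appeared before.

## 3. Two textbook facts

Clearly $q(z+w)=q(z)+[z,w]+q(w)$ and $q(z)+\frac12\|z\|^2\ge0$. Beyond these we use only the following two facts.

**Reflexivity.** Since $X^{**}=X$ isometrically, the continuous linear functionals on $Z$ are exactly the maps $[\,\cdot\,,w]$ with $w\in Z$, and $[\,\cdot\,,w]$ has norm $\|w\|$. In particular,

$$
\sup_{y\in Z}\big([y,w]-\tfrac12\|y\|^2\big)=\sup_{t\ge0}\big(t\|w\|-\tfrac12t^2\big)=\tfrac12\|w\|^2. \tag{1}
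$$

**Separation.** *Let $f:Z\to(-\infty,+\infty]$ be convex and not identically $+\infty$. Let $k:Z\to\mathbb R$ be concave and continuous, with $k\le f$. Then some continuous affine function lies between $k$ and $f$.*

This is the geometric Hahn–Banach theorem [9, Theorem 3.4(a)]. The open convex set $\{(z,t):t<k(z)\}$ is disjoint from the convex set $\{(z,t):t\ge f(z)\}$. So some continuous linear functional $\lambda(z)+\beta t$ is less than a constant $\gamma$ on the first set and at least $\gamma$ on the second. Comparing the two sets over a point where $f$ is finite gives $\beta>0$. The required function is $(\gamma-\lambda)/\beta$.

## 4. Proof of the theorem

Since $h\ge q$, the function $h$ never equals $-\infty$. Since $\mathcal Jh\ge q$, it is not identically $+\infty$.

For $w\in Z$ consider the affine function

$$
\ell_w(z)=[z,w]-q(w)=q(z)-q(z-w).
$$

By reflexivity, every continuous affine function on $Z$ has the form $\ell_w+c$ with $c\in\mathbb R$. By the definition of $\mathcal Jh$ and the hypothesis,

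$$
\sup_Z(\ell_w-h)=\mathcal Jh(w)-q(w)\ge0,\qquad\text{so}\qquad S=\{w:\ \ell_w\le h\}. \tag{2}
$$

**The separation.** Fix $a\in Z$ and put

$$
m(a)=\inf_{z\in Z}\Big(h(z)-\ell_a(z)+\tfrac12\|z-a\|^2\Big)<+\infty .
$$

Then $m(a)\ge0$, because $h(z)-\ell_a(z)\ge q(z-a)$. Separation gives $w\in Z$ and $c\in\mathbb R$ such that

$$
m(a)+\ell_a-\tfrac12\|\cdot-a\|^2\ \le\ \ell_w+c\ \le\ h .
$$

By (2), the right-hand inequality says that $\mathcal Jh(w)-q(w)\le -c$. The left-hand inequality, evaluated at $a+y$, reads

$$
m(a)+q(a-w)+[y,a-w]-\tfrac12\|y\|^2\le c .
$$

Take the supremum over $y$ using (1), and add the two estimates:

$$
m(a)+\Big(\mathcal Jh(w)-q(w)\Big)+\Big(q(a-w)+\tfrac12\|a-w\|^2\Big)\le0 .
$$

The three terms are nonnegative, so all of them vanish. Thus, for every $a\in Z$,

$$
m(a)=0,\qquad\text{and}\qquad q(a-w)=-\tfrac12\|a-w\|^2\ \text{ for some } w\in S. \tag{3}
$$

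**The three inclusions.**

1. $T\subset S^\mu$. If $a\in T$ and $w\in S$, then $q(a-w)=h(a)-\ell_w(a)\ge0$ by (2).

2. $S^\mu\subset S$. If $a\in S^\mu$, the point $w$ in (3) satisfies $-\frac12\|a-w\|^2=q(a-w)\ge0$. So $a=w\in S$.

3. $S\subset T$. If $a\in S$, the functions $h-\ell_a$ and $\frac12\|\cdot-a\|^2$ are both nonnegative, and their sum has infimum $m(a)=0$. Along a minimizing sequence, therefore, $z_n\to a$ and $h(z_n)\to\ell_a(a)=q(a)$. Lower semicontinuity gives $h(a)\le q(a)$, so $a\in T$.

Hence $T=S=S^\mu$. So $T$ is maximal monotone, and both $h$ and $\mathcal Jh$ equal $q$ on $T$. Both majorize $q$ by hypothesis. Both are convex and lower semicontinuous, $\mathcal Jh$ being a supremum of continuous affine functions. Therefore $h,\mathcal Jh\in\mathcal H(T)$. ∎

## 5. Remarks

These remarks are not needed for the proof.

**Uniqueness.** If $T'$ is maximal monotone and $h\in\mathcal H(T')$, then $T'\subset T$, so $T'=T$. This is the uniqueness announced in the abstract of [1].

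**Surjectivity.** Take $a=(0,v_0)$ in (3). We get $(x,v)\in T$ with

$$
\langle x,v_0-v\rangle=\tfrac12\|x\|^2+\tfrac12\|v_0-v\|^2 .
$$

This says that $v_0-v\in J(x)$, where $J$ is the possibly multivalued duality map. So the intermediate conclusion of [1], that $T+J$ is onto, is also recovered, for the given norm.

**The theorem contains a separation theorem.** Let $C\subset X$ be nonempty, closed and convex, and let $\sigma(v)=\sup_{y\in C}\langle y,v\rangle$. Put $h(x,v)=\sigma(v)$ for $x\in C$, and $h(x,v)=+\infty$ otherwise. Then $h$ is convex and lower semicontinuous, and $h\ge q$. Moreover,

$$
\mathcal Jh(x,v)=\sigma(v)+\sup_{u\in X^*}\big(\langle x,u\rangle-\sigma(u)\big)\ge\langle x,v\rangle,
$$

as one sees by taking $u=v$ if $\sigma(v)$ is finite and $u=0$ otherwise. If $x\notin C$, the theorem gives $(x,0)\notin T=T^\mu$. So some $(y,u)\in T$ satisfies $\langle x,u\rangle>\langle y,u\rangle=\sigma(u)$, and $u$ strictly separates $x$ from $C$. The one tool left in the proof is thus of the same kind as an immediate consequence of the theorem.

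## References

Result numbers refer to the arXiv versions where these are listed.

1. R. S. Burachik and B. F. Svaiter, *Maximal monotonicity, conjugation and the duality product*, Proc. Amer. Math. Soc. 131 (2003), 2379–2383. arXiv:0802.1654.
2. R. S. Burachik and B. F. Svaiter, *Maximal monotone operators, convex functions and a special family of enlargements*, Set-Valued Anal. 10 (2002), 297–316.
3. S. Fitzpatrick, *Representing monotone operators by convex functions*, Workshop/Miniconference on Functional Analysis and Optimization (Canberra, 1988), 59–65.
4. M. Marques Alves and B. F. Svaiter, *A new proof for maximal monotonicity of subdifferential operators*, J. Convex Anal. 15 (2008), 345–348.
5. M. Marques Alves and B. F. Svaiter, *Brøndsted–Rockafellar property and maximality of monotone operators representable by convex functions in non-reflexive Banach spaces*, J. Convex Anal. 15 (2008). arXiv:0802.1895.
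6. M. Marques Alves and B. F. Svaiter, *Maximal monotonicity, conjugation and the duality product in non-reflexive Banach spaces*, arXiv:0809.3911.
7. J.-E. Martínez-Legaz and B. F. Svaiter, *Monotone operators representable by l.s.c. convex functions*, Set-Valued Anal. 13 (2005), 21–46.
8. J.-P. Penot, *The relevance of convex analysis for the study of monotonicity*, Nonlinear Anal. 58 (2004), 855–871.
9. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
10. S. Simons, *From Hahn–Banach to Monotonicity*, Lecture Notes in Math. 1693, Springer, 2008.
11. S. Simons, *SSDB spaces and maximal monotonicity*, arXiv:1001.0064.
12. S. Simons, *"Densities" and maximal monotonicity I*, arXiv:1407.1100.
13. S. Simons and C. Zălinescu, *Fenchel duality, Fitzpatrick functions and maximal monotonicity*, J. Nonlinear Convex Anal. 6 (2005), 1–22.
14. M. D. Voisei and C. Zălinescu, *Strongly-representable operators*, arXiv:0802.3640.
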